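\documentclass[a4paper,10pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\oo}{\mathbb{O}}
\newcommand{\hh}{\mathbb{H}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\ui}{\imath}
\newcommand{\OO}{\Omega}
\newcommand{\mc}{\mathcal}
\newcommand{\rad}{\mathfrak{R}}
\newcommand{\Or}{\mathcal{O}_{\mathbb{R}}(D)}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{\bf The zero sets of slice regular functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how the zeros of a slice regular function over a finite-dimensional real alternative $^*$-algebra $A$ can be distributed among the spheres of its domain, with no further hypothesis on the function. We characterize the families of spheres that occur. Over associative algebras they are discrete or dense, while in general they are essentially arbitrary constructible sets, real curves included. For every $A$, a Weierstrass theorem describes exactly the zero sets of the functions that are not zero divisors. On slice domains, it covers all nonzero functions if, and only if, the imaginary units of the semisimple quotient of $A$ form a compact set. Together with a theorem for product domains, this characterizes the zero sets over all Clifford algebras $\rr_m$.
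\end{abstract}

\section*{Introduction}

Two classical facts describe the zeros of holomorphic functions on a plane domain. A nonzero function has a closed discrete zero set and, by the theorem of Weierstrass, every such set occurs. This paper looks for the counterpart of these facts for slice regular functions, which were introduced over the quaternions in~\cite{GS} and over a real alternative $^*$-algebra $A$ in~\cite{GP}.

The domain of such a function $f$ is a union of ``spheres'' $\alpha+\beta\s_A$, where $\s_A$ is the set of imaginary units of $A$ and $\alpha+\ui\beta$ ranges in a plane set $D$. The zeros on a single sphere are the subject of a theorem of Ghiloni, Perotti and Stoppato,~\cite[Theorem 4.1]{GPS}. If $f$ vanishes at a nonreal point $y$, then its zeros on the sphere through $y$ are the solutions of an equation $(x-y)a=0$. We will say that the zero set $V(f)$ has \emph{linear sections}. That theorem leaves open which spheres contain zeros and which sections can occur together. We call \emph{shadow} of $f$ the set of points of $D$ whose sphere meets $V(f)$.

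The known answers require hypotheses on $f$ or on $A$. By~\cite[Corollary 4.17]{GPS}, $V(f)$ consists of isolated points and isolated spheres if the normal function $N(f^c)$ is not identically zero and the spherical derivative takes values in the central cone. Bisi and Winkelmann proved that the shadow is discrete if the stem function of $f$ has an invertible value,~\cite[Proposition 16.3]{BW}. They also proved that a set with discrete shadow is a zero set if each of its nonempty sections is a point or a whole sphere,~\cite[Theorem 15.1]{BW}. For associative $A$, Mongodi~\cite{M} studied by complex geometry the zeros whose imaginary unit lies in a compact subvariety. The dual quaternions are treated in~\cite{GST} and quaternionic domains without real points in~\cite{Al}. We work with arbitrary $A$ and $f$ and proceed as follows.

Section~\ref{sec:prel} contains preliminary material. In Section~\ref{sec:stereo} we introduce our main tool, a stereographic projection of $\s_A$ that turns the search for zeros into a linear problem.

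In Section~\ref{sec:zeros} we characterize shadows. Apart from $D$, they are exactly the conjugation-invariant constructible sets that meet $\rr$ in a discrete set (Theorem~\ref{thm:shadows}). For instance, a quadratic polynomial over the split octonions can have a punctured line as its shadow. We then find exactly the algebras over which zero sets are smooth and project submersively to $D$, away from a discrete family of spheres (Theorem~\ref{thm:smooth}). They include all associative algebras, whose shadows we also characterize (Theorem~\ref{thm:assoc}).

Section~\ref{sec:isolated} shows that, for every $A$, arbitrary linear sections can be prescribed on a discrete family of spheres, with no other zeros (Theorem~\ref{thm:weier}). On a slice domain, this accounts for the zero sets of all nonzero functions if, and only if, $\s_{A/\rad}$ is compact, where $\rad$ is the radical of $A$. The same condition is equivalent to the analog of a theorem of Gordon and Motzkin~\cite{GM}: a polynomial of degree $n$ has zeros on at most $n$ spheres (Theorem~\ref{thm:discrete}).

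Section~\ref{sec:product} concerns product domains over associative algebras. There, the zero sets are exactly the complex analytic sets with linear sections if, and only if, $\s_A$ is compact (Theorem~\ref{thm:product}).

\tableofcontents

\section{Preliminaries}\label{sec:prel}

\subsection{Alternative $^*$-algebras}

{\bf Assumption (A).} \emph{$A$ is a finite-dimensional unitary alternative algebra over $\rr$ with a $^*$-involution $x\mapsto x^c$, and $\s_A:=\{J\in A \mid J^c=-J,\ J^2=-1\}$ is not empty.}

\medskip

We call $x$ \emph{skew} if $x^c=-x$. For $I\in\s_A$ we set
\[
T_I:=\{K\in A\mid K^c=-K,\ IK+KI=0\}.
\]
The complexification $A_\cc=A+\ui A$ carries the complex linear extension of $x\mapsto x^c$ and the conjugation $\overline{a+\ui b}=a-\ui b$. We identify $\cc$ with $\rr+\ui\rr$.

We will use the following facts, both in $A$ and in $A_\cc$; see~\cite{S,ZSSS} and~\cite{BW}. Any two elements generate an associative subalgebra. The left multiplications satisfy $L_{xy+yx}=L_xL_y+L_yL_x$ and $L_{xyx}=L_xL_yL_x$. An element $x$ is invertible if, and only if, $\det L_x\ne0$. In this case $x^{-1}$ is a polynomial in $x$, $L_{x^{-1}}=L_x^{-1}$, and $x$ is not a zero divisor. Products of invertible elements are invertible and products of ideals are ideals.

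The \emph{radical} $\rad$ is the largest nilpotent ideal of $A$. It is preserved by the involution. The quotient $A/\rad$ is semisimple, that is, a product of matrix algebras over $\rr,\cc,\hh$ and of copies of $\oo$, of $\oo_\cc$ and of the split octonions $\s\oo$. The proof of the next lemma follows the usual construction of Cartan involutions,~\cite[Chapter VI]{K}.

\begin{lemma}\label{lem:positive}
If $A$ is semisimple, it has a $^*$-involution $x\mapsto x^*$ commuting with $x\mapsto x^c$ and a scalar product for which $L_{x^*}$ is the adjoint of $L_x$. For each $I\in\s_A$, either $I^*=-I$ or there exists $K\in T_I$ such that $L_K$ has a nonzero real eigenvalue.
\end{lemma}

\begin{proof}
On each simple factor, $\tau(x):=\operatorname{tr}L_x$ is a positive multiple of the real part of the usual trace, and it equals the trace of right multiplication by $x$. Hence $\tau$ vanishes on commutators and associators, and it is invariant under automorphisms and anti-automorphisms. There is a $^*$-involution $\theta$ such that $\tau(x\,\theta y)$ is a scalar product: take the conjugate transpose on matrices, the standard conjugation on $\oo$, its antilinear extension on $\oo_\cc$, and $p+lq\mapsto p^c+lq$ on $\s\oo=\hh+l\hh$.

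The automorphism $\phi=c\theta$ is self-adjoint, so $P=\phi^2$ is positive definite. Its eigenspaces grade $A$, so that its real powers are automorphisms. Moreover $\theta P^t=P^{-t}\theta$ and $cP^t=P^{-t}c$. Therefore $*:=P^{1/2}\theta$ is a $^*$-involution and $c*=P^{-1/2}\phi=*c$. The form $\tau(xy^*)=\tau(x\,\theta P^{-1/2}y)$ is a scalar product, and $\tau((ax)y^*)=\tau(x(a^*y)^*)$.

For $I\in\s_A$, the element $K=I^*I-II^*$ lies in $T_I$ and has $K^*=K$. If $K\neq0$, the self-adjoint operator $L_K$ has a nonzero real eigenvalue. If $K=0$, then $L_I$ is a normal operator with square $-1$ on the subalgebra generated by $I$ and $I^*$. It is thus skew-adjoint there, whence $I^*=-I$.
\end{proof}

Note that the units with $I^*=-I$ have the same length as $1$, so they form a bounded set.

\subsection{Slice functions and their zeros}

{\bf Assumption (B).} \emph{$D\subseteq\cc$ is open and \emph{symmetric}, that is, invariant under conjugation, and $\OO=\OO_D:=\{\alpha+\beta J\mid \alpha+\ui\beta\in D,\ J\in\s_A\}$. Either $D$ is connected and meets $\rr$, and $\OO$ is called a \emph{slice domain}; or $D$ consists of a domain $D^+$ in the upper half-plane and of its reflection, and $\OO$ is called a \emph{product domain}.}

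\medskip

We always write $z=\alpha+\ui\beta$, and \emph{discrete} means closed and discrete in $D$. The quadratic cone is $Q_A=\OO_\cc$. The sphere through $y=\alpha+\beta J$ is $\s_y=\alpha+\beta\s_A$; real points count as spheres.

A \emph{stem function} is a map $F=F_1+\ui F_2:D\to A_\cc$ with $F(\bar z)=\overline{F(z)}$. It induces the \emph{slice function} $f(\alpha+\beta J)=F_1(z)+JF_2(z)$, which is \emph{slice regular} if $F$ is holomorphic. Slice regular functions form an algebra $\mc{SR}(\OO)$ under the product of stem functions. Throughout, $F$ is the stem function of $f$. The $\cc$-valued holomorphic stem functions form an integral domain $\Or$, and $\mc{SR}(\OO)\simeq A\otimes\Or$. We write $\tilde g(z)=\overline{g(\bar z)}$. By the classical Weierstrass theorem, every symmetric discrete set is the zero set of some $g\tilde g\in\Or$.

For $J\in\s_A$, set $e_J:=\frac12(1+\ui J)$ and
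\[
W_J:=\{w\in A_\cc\mid Jw=-\ui w\}=\{a+\ui Ja\mid a\in A\}=e_JA_\cc .
\]
Then $A_\cc=W_J\oplus W_{-J}$, and $f(\alpha+\beta J)=0$ if, and only if, $F(z)\in W_J$. Thus the zero set $V(f)$ is described by
\[
Z(f):=\{(z,J)\in D\times\s_A\mid F(z)\in W_J\}.
\]
We will also use the equality
\begin{equation}\label{eq:section}
\{J'\in\s_A\mid e_Ja\in W_{J'}\}=\{J'\in\s_A\mid (J'-J)a=0\}\qquad(a\in A).
\end{equation}

\begin{definition}
The \emph{shadow} of $V\subseteq\OO$ is the set of $z\in D$ such that $V$ meets $\alpha+\beta\s_A$. The shadow of $V(f)$ is denoted by $\Sigma(f)$. The set $V$ has \emph{linear sections} if its intersection with each nonreal sphere is empty or has the form $\{x\in\s_y\mid (x-y)a=0\}$ with $a\in A$.
\end{definition}

By~\eqref{eq:section}, or by~\cite[Theorem 4.1]{GPS}, the sets with linear sections are the zero sets of slice functions. The choices $a=1$ and $a=0$ give a point and a whole sphere. Zero divisors give other sections, such as pairs of points over $\rr_3$ and affine planes over $\s\oo$,~\cite[Propositions 4.9 and 4.10]{GPS}.

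\section{Stereographic coordinates}\label{sec:stereo}

Fix $I\in\s_A$ and decompose $w\in A_\cc$ as $w^++w^-$, where $w^\pm=e_{\pm I}w\in W_{\pm I}$. For $K\in T_I$, the operator $L_K$ anticommutes with $L_I$, so it maps $W_I$ into $W_{-I}$. Set
\[
T_I^\circ:=\{K\in T_I\mid I+K\text{ is invertible}\},\qquad U_I:=\{J\in\s_A\mid I+J\text{ is invertible}\}.
\]

\begin{lemma}\label{lem:stereo}
The formula $\sigma_I(K):=-I-2(I+K)^{-1}$ defines a bijection $T_I^\circ\to U_I$, whose inverse is given by the same formula. For all $w\in A_\cc$ and $K\in T_I^\circ$,
\begin{equation}\label{eq:chart}
w\in W_{\sigma_I(K)}\iff \ui Kw^+=w^-.
\end{equation}
Finitely many of the open sets $U_I$ cover $\s_A$.
\end{lemma}

\begin{proof}
The formula defines an involution of the set of skew elements $K$ such that $Y=I+K$ is invertible. Let $J=-I-2Y^{-1}$. In the associative subalgebra generated by $I$ and $K$,
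\[
Y(J^2+1)Y=4+2(YI+IY)=2(IK+KI).
\]
Hence $J\in\s_A$ if, and only if, $K\in T_I$. Moreover, $(J+\ui)w=2\ui w^+-2Y^{-1}w$. This vanishes if, and only if, $w=\ui Yw^+=w^++\ui Kw^+$, which proves~\eqref{eq:chart}. Finally, the polynomials $J\mapsto\det L_{I+J}$, for $I\in\s_A$, have no common zero in $\s_A$. By Hilbert's basis theorem, the same is true for finitely many of them.
\end{proof}

In particular, the maps $\sigma_I$ make $\s_A$ a real analytic manifold. Here and below, the components of a manifold may have different dimensions.

\begin{remark}\label{rem:complex}
Let $A$ be associative. Then $L_I$ is a complex structure on $T_I$, and $(IK)w^+=\ui Kw^+$. By~\eqref{eq:chart}, the map $J\mapsto W_J$ is, in each chart, a holomorphic embedding into the Grassmannian of $A_\cc$. Thus the $\sigma_I$ form a holomorphic atlas, and $Z(f)$ is a complex analytic set for each $f\in\mc{SR}(\OO)$. This complex structure and this embedding are those of~\cite{M}, where a stereographic parametrization for associative algebras is also constructed.
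\end{remark}

A trace of this complex linearity may survive without associativity.

\begin{definition}
We call $A$ \emph{transversal} if, for all $I\in\s_A$ and $a\in A$, the subspace $T_Ia$ is preserved by $L_I$.
\end{definition}

For $w=a+\ui Ia$, the elements $Kw$ and $\ui Kw$ of $W_{-I}$ are determined by their components in $A$, which are $Ka$ and $I(Ka)$. Hence $A$ is transversal if, and only if, $T_Iw$ is a complex subspace of $A_\cc$ for all $I\in\s_A$ and $w\in W_I$.

\begin{example}
Associative algebras are transversal. So is $\oo$: for $a\neq0$, the space $T_Ia$ is the orthogonal complement of $\rr a+\rr Ia$, and the isometry $L_I$ preserves it.
\end{example}

\section{Zeros of slice regular functions}\label{sec:zeros}

Let $\mc H(D)$ be the real algebra generated by the real parts of holomorphic functions on $D$. Its elements are real analytic. A subset of $D$ is \emph{constructible} if it is a finite Boolean combination of sets $\{\rho=0\}$ with $\rho\in\mc H(D)$.

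\begin{theorem}\label{thm:shadows}
For a proper subset $\Sigma$ of $D$, the following are equivalent:
\begin{enumerate}
\item $\Sigma=\Sigma(f)$ for some alternative $^*$-algebra $A$ and some $f\in\mc{SR}(\OO_D)$;
\item $\Sigma$ is symmetric and constructible, and $\Sigma\cap\rr$ is discrete.
\end{enumerate}
\end{theorem}

We prepare the proof with one lemma for each implication. Given $f\in\mc{SR}(\OO)$ and $I\in\s_A$, consider the equation
\begin{equation}\label{eq:system}
\ui KF^+(z)=F^-(z)
\end{equation}
in the unknown $K\in T_I$. It is a real linear system with coefficients in $\mc H(D)$. The set $D_r$ of points where it is solvable and has rank $r$ is defined by conditions on minors, so it is constructible.

\begin{lemma}\label{lem:projection}
There exist $\rho_r\in\mc H(D)$ such that the projection of $Z(f)\cap(D\times U_I)$ to $D$ is $\bigcup_r\big(D_r\cap\{\rho_r\ne0\}\big)$.
\end{lemma}

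\begin{proof}
By Lemma~\ref{lem:stereo}, $z$ is in the projection if, and only if,~\eqref{eq:system} has a solution in $T_I^\circ$. Let $\delta$ be an $r\times r$ minor of the coefficient matrix, with $\delta=1$ if $r=0$. On $D_r\cap\{\delta\neq0\}$, Cramer's rule gives the general solution as $K=\delta(z)^{-1}\kappa(z,s)$. Here $\kappa$ is affine in the free real parameters $s$, with coefficients in $\mc H(D)\otimes T_I$. Some solution lies in $T_I^\circ$ if, and only if, the polynomial $s\mapsto\det L_{\delta(z)I+\kappa(z,s)}$ is nonzero. Let $\rho_\delta$ be the sum of the squares of its coefficients, and take $\rho_r=\sum_\delta\delta^2\rho_\delta$.
\end{proof}

For $g\in\Or$, let $\partial g:=\beta^{-1}\im g$, and let $\mc P$ be the real algebra of functions on $D\setminus\rr$ generated by all the $\partial g$. Its elements are invariant under $z\mapsto\bar z$. It contains
\[
1=\partial z,\quad 2\alpha=\partial(z^2),\quad \re g=\partial(zg)-\alpha\,\partial g,\quad \beta^2=\alpha^2-\re(z^2).
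\]
Every holomorphic function on $D$ has the form $g_1+\ui g_2$ with $g_1,g_2\in\Or$, and its real part is $\re g_1-\beta\,\partial g_2$. Therefore
\begin{equation}\label{eq:even}
\mc H(D)\subseteq\mc P+\beta\mc P\quad\text{on }D\setminus\rr.
\end{equation}

\begin{lemma}\label{lem:encode}
Let $\Sigma\subseteq D$ be symmetric and constructible. There exist a $k\times N$ matrix $M$ over $\Or$, with an entry equal to $1$, and $b\in\rr^k$ such that, for $z\in D\setminus\rr$,
\[
z\in\Sigma\iff M(z)\xi=\ui b\ \text{ for some }\xi\in\rr^N.
\]
\end{lemma}

\begin{proof}
Consider the sets where a real linear system $C\xi=d$ with entries in $\mc H(D)$ is solvable. They include the sets $\{\rho=0\}$ and they are closed under finite intersections. They are also closed under complements, since $C\xi=d$ is unsolvable exactly when the system $C^T\eta=0$, $d^T\eta=1$ is solvable. So $\Sigma$ is one of them.

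Write the corresponding $C,d$ as $C_0+\beta C_1$ and $d_0+\beta d_1$, according to~\eqref{eq:even}. By symmetry, a nonreal $z$ lies in $\Sigma$ if, and only if, both systems $(C_0\pm\beta C_1)\xi_\pm=d_0\pm\beta d_1$ are solvable at $z$. The substitution $\xi_\pm=u\pm\beta v$ turns them into
\[
C_0u+\beta^2C_1v=d_0,\qquad C_1u+C_0v=d_1,
\]
a system with entries in $\mc P$. Introduce real unknowns $s,t$ and the equation $s+zt=\ui$, whose only solution has $t=1/\beta$. Replacing $d_0,d_1$ by $td_0,td_1$ makes the displayed system homogeneous without changing solvability.

Finally, for $g\in\Or$ and a real unknown $\eta$, the equation $g\eta=\eta'+z\eta''$ has a unique real solution $(\eta',\eta'')$, and $\eta''=(\partial g)\eta$. Adding finitely many equations of this type, we replace each product of an unknown with a monomial in the $\partial g$ by a new unknown. All coefficients now lie in $\Or$, and the only inhomogeneous equation is $s+zt=\ui$.
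\end{proof}

We will realize the split octonions as $\s\oo=\s\hh+l\,\s\hh$, where $\s\hh$ is the algebra of real $2\times2$ matrices and $p^c$ is the adjugate of $p$. The operations are
\[
(lp)(lq)=qp^c,\quad p(lq)=l(p^cq),\quad (lp)q=l(qp),\quad (p+lq)^c=p^c-lq.
\]

\begin{proof}[Proof of Theorem~\ref{thm:shadows}]
Assume {\it 1}. The set $\Sigma$ is symmetric by definition, and it is constructible by Lemmas~\ref{lem:stereo} and~\ref{lem:projection}. Its real points are the real zeros of $F\not\equiv0$, so they form a discrete set.

Assume {\it 2} and take $M,b$ as in Lemma~\ref{lem:encode}. Let
\[
\mc K=\rr\oplus\rr^N\oplus\rr^{k\times N}\oplus\rr^k
\]
be the commutative algebra in which the first summand consists of the scalars, the product of $m\in\rr^{k\times N}$ and $\xi\in\rr^N$ is $m\xi\in\rr^k$, and all other products among the last three summands vanish. It is associative, because all triple products among those summands vanish. Hence $A=\s\oo\otimes\mc K$ is alternative. We let the involution act on the first factor, and we define the stem function
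\[
F(z)=w(z)\otimes M(z)-\tfrac12\,(lw(z))\otimes b,\qquad w(z)=\begin{pmatrix}z&0\\1&0\end{pmatrix}.
\]

Suppose $(J+\ui)F(z)=0$ with $J\in\s_A$. Let $(p+lq)\otimes1$ and $\sum_j(p_j+lq_j)\otimes\epsilon_j$ be the first two components of $J$, where $(\epsilon_j)$ is the standard basis of $\rr^N$. The other two components annihilate $F(z)$. The component of the equation in $\s\hh_\cc\otimes\rr^{k\times N}$ reads $(p+\ui)w\otimes M=0$. As $M(z)\ne0$, we get $pw=-\ui w$. It follows that $z\notin\rr$ and, since $p^c=-p$, that $p^cw=\ui w$. The component in $l\,\s\hh_\cc\otimes\rr^k$ then reads
\[
\textstyle\sum_j l(wq_j)\otimes M\epsilon_j=\ui\,(lw)\otimes b.
\]
Taking the lower left entries gives $M(z)\xi=\ui b$, where $\xi_j$ is the upper left entry of $q_j$. Thus $z\in\Sigma\setminus\rr$.

Conversely, let $z\in\Sigma\setminus\rr$ and $M(z)\xi=\ui b$. There is a real matrix $p$ with $pw=-\ui w$. Its eigenvalues are $\pm\ui$, so $p^c=-p$ and $p^2=-1$. Since $p$ anticommutes with $l$ and $\xi^2=0$ in $\mc K$, the element $J=p\otimes1+l\otimes\xi$ lies in $\s_A$. Moreover $(J+\ui)F(z)=(lw)\otimes(M\xi-\ui b)=0$.

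We have shown that $\Sigma(f)=\Sigma\setminus\rr$. To conclude, multiply $F$ by an element of $\Or$ with zero set $\Sigma\cap\rr$.
\end{proof}

Shadows of dimension one already occur over the split octonions themselves.

\begin{example}\label{ex:SO}
Let $A=\s\oo$, let $\varepsilon_{ij}\in\s\hh$ be the matrix units and let $f(x)=\varepsilon_{11}+x(l\varepsilon_{11})+x^2\varepsilon_{12}$. An element $x=p+lq$ satisfies $x^2=tx-n$ with $t=\operatorname{tr}p$ and $n=\det p-\det q$. Thus $f(x)=0$ means
\[
\varepsilon_{11}-n\varepsilon_{12}+\varepsilon_{11}q^c+tp\,\varepsilon_{12}=0,\qquad p^c\varepsilon_{11}+t\varepsilon_{12}q=0.
\]
The first equation gives $q_{22}=-1$ and the second gives $tq_{22}=0$, whence $t=0$. The remaining entries give $p_{21}=p_{22}=0$ and $q_{12}=-n$. Therefore
\[
V(f)=\left\{u\,\varepsilon_{12}+l\begin{pmatrix}n(1+v)&-n\\v&-1\end{pmatrix}\ \middle|\ u,v\in\rr,\ n>0\right\}.
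\]
This set has dimension $3$, and $\Sigma(f)=\ui\rr\setminus\{0\}$.
\end{example}

\subsection{The associative or transversal case}

\begin{theorem}\label{thm:smooth}
The following are equivalent:
\begin{enumerate}
\item $A$ is transversal;
\item for every $D$ and every $f\in\mc{SR}(\OO_D)$ there is a discrete set $E$ such that the part of $Z(f)$ over $D\setminus E$ is a real analytic submanifold, possibly empty, on which the projection to $D$ is a submersion.
\end{enumerate}
If they hold, then each shadow is the union of a discrete set and of a set $\{\rho\ne0\}$ with $\rho\in\mc H(D)$. In particular, it is discrete or it contains a dense open subset of $D$.
\end{theorem}

\begin{proof}
Let $A$ be transversal and fix $I\in\s_A$. The image of $T_I$ under $K\mapsto\ui KF^+(z)$ equals the image of $T_I\otimes\cc$, and the matrix of the complexified map is holomorphic in $z$. Off a discrete set $E_I$, the ranks of this matrix and of the matrix augmented by $F^-(z)$ are constant on each component of $D$. So, on each component of $D\setminus E_I$, the real system~\eqref{eq:system} is either nowhere solvable, or everywhere solvable with constant rank $r$. In the latter case its solutions form a real analytic affine bundle, and $Z(f)$ corresponds in the chart $\sigma_I$ to an open subset of this bundle. We obtain {\it 2} by letting $E$ be the union of the $E_I$ over a finite atlas.

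Define $\rho_I$ on each component of $D$ as $0$ in the former case, and as the function $\rho_r$ of Lemma~\ref{lem:projection} in the latter. If $g$ is holomorphic with zero set $E$, then $\Sigma(f)\setminus E=\{\rho\ne0\}$ for $\rho=|g|^2\sum_I\rho_I^2\in\mc H(D)$. If $\rho\not\equiv0$, this set is dense in a component of $D$. The last assertion follows by symmetry.

Now suppose that $A$ is not transversal. There are $I\in\s_A$, $w\in W_I$ and $K\in T_I$ with $\ui Kw\notin T_Iw$. On a product domain, fix $z_0\in D^+$ and set $F(z)=w+\ui(z-z_0)Kw$ for $z\in D^+$. Then~\eqref{eq:system} is solvable at $z\in D^+$ only when $z-z_0$ is real. For small real $z-z_0$, it has the solution $(z-z_0)K\in T_I^\circ$. Thus the open subset $Z(f)\cap(D^+\times U_I)$ of $Z(f)$ projects into a line and covers a segment, so {\it 2} fails.
\end{proof}

This description of the shadows cannot be improved.

\begin{theorem}\label{thm:assoc}
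A proper subset $\Sigma$ of $D$ is the shadow of a slice regular function over some associative $^*$-algebra if, and only if, it is symmetric, $\Sigma\cap\rr$ is discrete, and $\Sigma=E\cup\{\rho\ne0\}$ with $E$ discrete and $\rho\in\mc H(D)$.
\end{theorem}

\begin{proof}
Only sufficiency remains to be proven. We may replace $E$ by its union with its reflection, and $\rho(z)$ by $\rho(z)^2+\rho(\bar z)^2$, which belongs to $\mc P$ by~\eqref{eq:even}. The open set $\{\rho\neq0\}$ does not meet $\rr$, because $\Sigma\cap\rr$ is discrete. Every polynomial is the determinant of a matrix whose entries are variables or constants,~\cite{V}. Hence $\rho=\det\partial G$ on $D\setminus\rr$ for some $n\times n$ matrix $G$ over $\Or$.

Let $A=\rr^{2n\times2n}\times\rr^{2n\times2n}$ with $(a,b)^c=(b^T,a^T)$, so that $\s_A=\{(J,-J^T)\mid J^2=-1\}$. Let $F$ have first component $\left(\begin{smallmatrix}G&0\\1_n&0\end{smallmatrix}\right)$ and second component $0$. Then $z\in\Sigma(f)$ if, and only if, the column space $U\subset\cc^{2n}$ of the first component is the $(-\ui)$-eigenspace of a real matrix with square $-1$. This means that $U\cap\overline U=0$, that is, $\det\im G(z)\ne0$. So $\Sigma(f)=\{\rho\ne0\}$, and it suffices to multiply $F$ by an element of $\Or$ with zero set $E$.
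\end{proof}

\subsection{The polynomial case}

\begin{remark}\label{rem:poly}
The proofs of Theorems~\ref{thm:shadows} and~\ref{thm:assoc} apply unchanged if we take $D=\cc$ and replace holomorphic functions by polynomials, $\mc H(D)$ by $\rr[\alpha,\beta]$ and discrete sets by finite sets. Thus, apart from $\cc$, the shadows of polynomials are the symmetric Boolean combinations of real algebraic sets that have finitely many real points. Over associative algebras, one obtains exactly those that are the union of a finite set and a Zariski open subset of $\rr^2$.
\end{remark}

One might hope that zero sets can always be recognized locally over $D$, as in the complex case. This is false.

\begin{corollary}\label{cor:nonlocal}
There exist an algebra $A$, two slice domains covering $Q_A$ and a set $V\subset Q_A$ that is the zero set of a polynomial in each of the two domains, but is not the zero set of any element of $\mc{SR}(Q_A)$.
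\end{corollary}

\begin{proof}
The curve $\Sigma=\{|z^2-1|=\frac12\}$ consists of two ovals $\Sigma_\pm$, lying in $\{\pm\alpha>\frac12\}$. By Remark~\ref{rem:poly}, it is the shadow of a polynomial $f$. Let $V$ be the part of $V(f)$ over $\Sigma_+$. It agrees with $V(f)$ over $\{\alpha>0\}$ and it is empty over $\{\alpha<\frac12\}$.

Each $\rho\in\mc H(\cc)$ has the form $h(z,\bar z)$ with $h$ entire on $\cc^2$. The complex curve $(z^2-1)(\zeta^2-1)=\frac14$ is smooth and connected, being a double cover of $\cc\setminus\{\pm1\}$ with simple branch points at $\pm\sqrt3/2$. So $\rho$ vanishes identically on $\Sigma$ or has finitely many zeros there. Hence every constructible subset of $\Sigma$ is finite or cofinite in $\Sigma$, and $\Sigma_+$ is not the shadow of a slice regular function.
\end{proof}

\section{Zeros on isolated spheres}\label{sec:isolated}

We now fix $A$ and characterize the zero sets with discrete shadow. Infinite products in alternative algebras were used for this purpose in~\cite{BW}. We need additional factors, which take arbitrary zero divisors as values.

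\begin{lemma}\label{lem:product}
Let $E\subset D\setminus\rr$ be a symmetric discrete subset of $D$, let $z_1,z_2,\ldots$ be its points in the upper half-plane, and let $J_k\in\s_A$, $a_k\in A$. There is a holomorphic stem function $P:D\to A_\cc$ with $P(z_k)=e_{J_k}a_k$ for all $k$, whose values on $D\setminus E$ are invertible.
\end{lemma}

\begin{proof}
We treat infinite $E$; for finite $E$, omit the approximation conditions. If $|z_k|\operatorname{dist}(z_k,\cc\setminus D)<1$, let $\omega_k$ be a point of $\cc\setminus D$ nearest to $z_k$ and set $r_k(z)=(z-z_k)/(z-\omega_k)$. Otherwise, set $r_k(z)=1-z/z_k$. Since $E$ is discrete, $|z_k-\omega_k|\to0$ along the first family of indices and $|z_k|\to\infty$ along the second. So $r_k\to1$ locally uniformly in $D$. Choose symmetric holomorphically convex compact sets $X_k\subset D$, possibly empty, such that $r_k,\tilde r_k,r_k\tilde r_k$ map $X_k$ into $\{|\lambda-1|<1\}$ and each compact subset of $D$ lies in $X_k$ for large $k$.

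In the commutative algebra $\rr[a_k]$ there is an idempotent $q_k$ such that $a_kq_k$ is nilpotent and $a_k(1-q_k)+q_k$ is invertible. Set
\[
\Phi_{k,1}=\tilde r_k\,e_{J_k}+r_k\,e_{-J_k},\qquad \Phi_{k,2}=1-q_k+(r_k\tilde r_k+a_k)q_k.
\]
These are holomorphic stem functions with values in the commutative associative algebras $C_{k,1}=\rr[J_k]_\cc$ and $C_{k,2}=\rr[a_k]_\cc$. Their eigenvalues are among $1,r_k,\tilde r_k,r_k\tilde r_k$. Hence they are invertible off $\{z_k,\bar z_k\}$, and their principal logarithms are holomorphic stem functions near $X_k$. Their values at $z_k$ are $e_{J_k}$ and $a_k$, up to invertible factors in $C_{k,1}$ and $C_{k,2}$.

Every invertible element of $C_{k,\nu}$ is an exponential. By Runge's theorem with interpolation on a discrete set (see~\cite[Chapter 2]{F}), there is a holomorphic $h:D\to C_{k,\nu}$ that approximates $-\log\Phi_{k,\nu}$ on $X_k$, equals it on $E\cap X_k$, and takes any prescribed values on $E\setminus X_k$. If we prescribe conjugate values at conjugate points and replace $h$ by $\frac12(h+\tilde h)$, we obtain a stem function. We thus find stem functions $\Psi_{k,\nu}=\Phi_{k,\nu}\exp h$, invertible off $\{z_k,\bar z_k\}$, such that
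\[
\Psi_{k,1}(z_k)=e_{J_k},\quad\Psi_{k,2}(z_k)=a_k,\quad \Psi_{k,\nu}=1\text{ on }E\setminus\{z_k,\bar z_k\},\quad \|\Psi_{k,\nu}-1\|<2^{-k}\text{ on }X_k.
\]
The product of operators $L_{\Psi_{1,1}}L_{\Psi_{1,2}}L_{\Psi_{2,1}}L_{\Psi_{2,2}}\cdots$ converges locally uniformly. Applying it to $1$ gives a holomorphic stem function $P$ with $P(z_k)=e_{J_k}a_k$. For $z\notin E$, a far enough tail of the product maps $1$ to an element close to $1$, hence invertible. The value $P(z)$ is obtained from this element by finitely many multiplications by invertible elements, so it is invertible.
\end{proof}

\begin{theorem}\label{thm:weier}
For every $A$, every $\OO$ and every $V\subseteq\OO$, the following are equivalent:
\begin{enumerate}
\item $V=V(f)$ for some $f\in\mc{SR}(\OO)$ that is neither zero nor a zero divisor in $\mc{SR}(\OO)$;
\item $V$ has linear sections and discrete shadow.
\end{enumerate}
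\end{theorem}

\begin{proof}
Assume {\it 1}. Left multiplication by $f$ is an injective endomorphism of the free module $A\otimes\Or$ over the integral domain $\Or$. So $\det L_F\not\equiv0$, and $F(z)$ is invertible off a discrete set. An invertible $F(z)$ is not annihilated by $J+\ui$, so that $z\notin\Sigma(f)$; compare~\cite[Proposition 16.3]{BW}.

Assume {\it 2} and write the nonempty nonreal sections of $V$ in the form~\eqref{eq:section}. Lemma~\ref{lem:product} gives a function with zero set $V\setminus\rr$. Multiply its stem function by an element of $\Or$ with zero set $V\cap\rr$. The resulting $f$ has $V(f)=V$. It is not a zero divisor, because $F$ is invertible on a dense set.
\end{proof}

\subsection{The case of slice domains}

\begin{theorem}\label{thm:discrete}
Let $\OO$ be a slice domain. The following are equivalent:
\begin{enumerate}
\item $\s_{A/\rad}$ is compact;
\item every nonzero $f\in\mc{SR}(\OO)$ has discrete shadow;
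\item the zero sets of nonzero elements of $\mc{SR}(\OO)$ are exactly the sets with linear sections and discrete shadow;
\item for all $n$, every nonzero polynomial $\sum_{m=0}^nx^ma_m$ has zeros on at most $n$ spheres of $Q_A$.
\end{enumerate}
\end{theorem}

\begin{proof}
Properties {\it 2} and {\it 3} are equivalent by Theorem~\ref{thm:weier}.

Assume {\it 1}, and let $\Gamma$ be the group generated by the operators $L_J$ with $J\in\s_A$. The chain of ideals $A\supseteq\rad\supseteq\rad\rad\supseteq\rad(\rad\rad)\supseteq\cdots$ reaches $0$. Refine it to a composition series of real $\Gamma$-modules, and let $X$ be one of the factors.

We claim that $\Gamma$ acts boundedly on $X$. The operator induced by $L_J$ depends linearly on the class of $J$ modulo $\rad$, so these operators form a bounded set $\Lambda$. The set $\Lambda$ is invariant under conjugation by $\Gamma$, because $L_IL_JL_I^{-1}=L_{-IJI}$ and $-IJI\in\s_A$. The algebra generated by $\Lambda$ is spanned by finitely many products of elements of $\Lambda$, so conjugation by $\Gamma$ is uniformly bounded on it. Now $X_\cc$ is a direct sum of irreducible complex $\Gamma$-modules $Y$. By Burnside's theorem, $\Lambda$ generates the complex algebra $\operatorname{End}(Y)$. Conjugating operators of rank one, we see that $\|\gamma\|\,\|\gamma^{-1}\|$ is bounded for $\gamma\in\Gamma$, the norms being taken on $Y$. The generators have square $-1$, so $|\det\gamma|=1$ on $Y$ and $\|\gamma^{-1}\|\ge1$. The claim follows.

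By averaging over the closure of the image of $\Gamma$, each factor $X$ has an invariant positive definite quadratic form $q$. We extend it to a complex quadratic form on $X_\cc$. Given $f\not\equiv0$, take the smallest term of the series whose complexification contains $F(D)$. Let $X$ be its quotient by the next term, and let $\hat F\not\equiv0$ be the induced map $D\to X_\cc$. The function $h=q(\hat F)\in\Or$ is nonnegative on $D\cap\rr$, and it is not identically zero there. If $F(z)\in W_J$, then
\[
h(z)=q(L_J\hat F(z))=q(-\ui\hat F(z))=-h(z).
\]
Hence $\Sigma(f)\subseteq h^{-1}(0)$, which proves {\it 2}. If $f$ is a polynomial of degree at most $n$ on $Q_A$, then $h$ has degree at most $2n$. Its real roots have even multiplicity and its other roots come in conjugate pairs. This proves {\it 4}.

Now suppose that {\it 1} fails, so that the closed set $\s_{A/\rad}$ is unbounded. By Lemma~\ref{lem:positive}, there are $I_0\in\s_{A/\rad}$ and $K_0\in T_{I_0}$ such that $L_{K_0}$ has the eigenvalue $1$. Let $u,v\in A$ be skew lifts of $I_0,K_0$. Then $r=1+u^2$ lies in $\rad$, and
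\[
I=u(1-r)^{-1/2}\in\s_A,\qquad K=\tfrac12(v+IvI)\in T_I
\]
are also lifts of $I_0,K_0$; the root is given by a finite binomial series. So $Ka=a$ for some nonzero $a\in A$. For small real $t$, let $J_t=\sigma_I(tK)$. By~\eqref{eq:chart} with $w^+=a+\ui Ia$, the space $W_{J_t}$ contains $(a+tIa)+\ui(Ia+ta)$. In other words,
\[
J_t(a+tIa)=Ia+ta,\qquad J_t(Ia+ta)=-a-tIa.
\]
Adding these equalities gives $(1+t)J_tb=(1-t)Ib$, where $b=a+Ia\ne0$. Fix a nonreal point $y=\alpha+\beta I$ of $\OO$. The first-degree polynomial $xb-yb$ vanishes at $\alpha+\beta\frac{1+t}{1-t}J_t$ for all small $t$. Its shadow contains a segment, so {\it 2} and {\it 4} both fail.
\end{proof}

\begin{example}
Property {\it 1} holds for every Clifford algebra $\rr_m=C\ell_{0,m}$, whose imaginary units have Euclidean norm $1$. It also holds for singular algebras such as the dual quaternions and $\oo\otimes\rr[\epsilon]/(\epsilon^k)$. It fails for $\s\hh$ and $\s\oo$.
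\end{example}

\section{Zeros in product domains}\label{sec:product}

On a product domain, nonzero functions with full shadow exist over every algebra,~\cite[Example 4.12]{GPS}. In this section $A$ is associative, and we identify $\OO$ with the complex manifold $D^+\times\s_A$. By Remark~\ref{rem:complex}, every zero set is a complex analytic set with linear sections.

\begin{theorem}\label{thm:product}
Let $A$ be associative and let $\OO$ be a product domain. The following are equivalent:
\begin{enumerate}
\item $\s_A$ is compact;
\item the zero sets of elements of $\mc{SR}(\OO)$ are exactly the closed complex analytic subsets of $\OO$ with linear sections.
\end{enumerate}
\end{theorem}

We first treat the case of a \emph{positive} involution, meaning that $L_{x^c}$ is the adjoint of $L_x$ for some scalar product. In this case $\s_A$ is compact. We use three standard results; see~\cite{GR,F}. The image of an analytic set under a proper holomorphic map is analytic (Remmert's theorem). Given a proper analytic subset of an irreducible analytic set, each point of the latter is the center of a holomorphic disc whose other points avoid the subset (curve selection). A holomorphic subbundle of a vector bundle over a plane domain is a direct summand.

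\begin{lemma}\label{lem:analytic}
If the involution of $A$ is positive, then property {\it 2} holds.
\end{lemma}

\begin{proof}
Let $Z\subseteq D^+\times\s_A$ be analytic, with linear sections $Z_z\subseteq\s_A$. By Remmert's theorem, its projection is discrete or equal to $D^+$. Theorem~\ref{thm:weier} covers the first case, so we assume the second. Consider the right ideals $M(z)=\bigcap_{J\in Z_z}W_J$ of $A_\cc$. By~\eqref{eq:section},
\begin{equation}\label{eq:galois}
Z_z=\{J\in\s_A\mid M(z)\subseteq W_J\}.
\end{equation}

\emph{Step 1: off a discrete set $E$, the map $M$ agrees with a holomorphic map $\hat M$ from $D^+$ to a Grassmannian of $A_\cc$.}
Let $n=\dim A$ and consider the analytic set $Y=\{(z,J_1,\ldots,J_n)\mid J_i\in Z_z\}$, which is proper over $D^+$. Let $d=\dim\bigcap_iW_{J_i}$. The sets $\{d\geq m\}$ are analytic, and $\dim M(z)$ is the minimum of $d$ on the fiber over $z$. The irreducible components of $Y$ contained in a fiber lie over a discrete set. The others project onto $D^+$. Let $d_0$ be the minimum of $d$ on the latter components, attained on a component $Y_0$.

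Fix $z_0\in D^+$. Curve selection gives, after reparametrization, a holomorphic disc $t\mapsto(z_0+t^k,J_1(t),\ldots,J_n(t))$ in $Y_0$ with $d=d_0$ for $t\ne0$. Therefore $M(z_0+t^k)=\bigcap_iW_{J_i(t)}$ for small $t\ne0$. The right-hand side is the kernel of a matrix that is holomorphic near $t=0$. As a map into the Grassmannian, it thus extends holomorphically from $t\neq0$ to $t=0$. Hence $M$ is holomorphic in a punctured neighborhood of $z_0$, with a removable singularity. This proves Step 1. By continuity, every $\hat M(z)$ is a right ideal.

\emph{Step 2: $M(z_0)\subseteq\hat M(z_0)$ for all $z_0\in E$.}
The algebra $A_\cc$ is a $C^*$-algebra with adjoint $w\mapsto\overline w^{\,c}$, and each $e_J$ is a self-adjoint idempotent. Write $\hat M(z)=p(z)A_\cc$ with $p(z)$ a self-adjoint idempotent. Then $p(z)$ is the orthogonal projection of $1$ on $\hat M(z)$, so it is continuous in $z$. For $z\notin E$ and $J\in Z_z$, we have $p\le e_J$ and $\bar p\le e_{-J}$. Hence $p\bar p=0$ off $E$, and by continuity everywhere. With $p_0=p(z_0)$, the element
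\[
s=pp_0+\bar p\,\bar p_0+(1-p-\bar p)(1-p_0-\bar p_0)
\]
lies in $A$, tends to $1$ as $z\to z_0$, and satisfies $sp_0=ps$. So $s^cs$ commutes with $p_0$. For $z$ near $z_0$, the element $u=s(s^cs)^{-1/2}\in A$ has $u^cu=1$ and $\hat M(z)=u\hat M(z_0)$.

Conjugation by $u$ preserves $\s_A$, and $W_{uJu^{-1}}=uW_J$. Let $N=\{J\in\s_A\mid\hat M(z_0)\subseteq W_J\}$. By~\eqref{eq:galois}, $uNu^{-1}=Z_z$ for $z\ne z_0$ near $z_0$. This gives $\bigcap_{J\in N}W_J=u^{-1}M(z)=\hat M(z_0)$. It also gives $N\subseteq Z_{z_0}$, because $Z$ is closed and $u\to1$. Step 2 follows.

\emph{Step 3: construction of $f$.}
Choose linear projections $\Pi(z)$ of $A_\cc$ onto $\hat M(z)$, holomorphic in $z$. Average their conjugates by right multiplications over the compact unitary group of $A_\cc$. Since this group spans $A_\cc$, we obtain projections onto $\hat M(z)$ that commute with all right multiplications. They have the form $L_{G(z)}$ with $G:D^+\to A_\cc$ holomorphic.

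Write $E=\{z_k\}$ and $Z_{z_k}=\{J\mid w_k\in W_J\}$ with $w_k=e_{J_k}a_k$. Take $P$ as in Lemma~\ref{lem:product}, set $F=GP$ on $D^+$, and extend $F$ by reflection. For $z\notin E$ we have $F(z)A_\cc=M(z)$, so the section of $V(f)$ is $Z_z$ by~\eqref{eq:galois}. By Step 2, $w_k\in M(z_k)\subseteq\hat M(z_k)$, whence $F(z_k)=w_k$. Thus $V(f)=Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:product}]
We distinguish three cases. In the first two both properties fail, and in the third both hold. Fix $z_0\in D^+$. For $K\in T_I$ and $\zeta\in\cc$, we write $\zeta K$ for the scalar multiple in the complex space $(T_I,L_I)$. Note that $(I+\zeta K)^2=|\zeta|^2K^2-1$.

\emph{Case 1: for some $I\in\s_A$ and $K\in T_I$, the operator $L_K$ has a nonzero real eigenvalue.} After rescaling $K$, the element $I+\zeta K$ is invertible for $|\zeta|<1$ and not for $|\zeta|=1$. Then $\sigma_I(\zeta K)\to\infty$ as $|\zeta|\to1$, so $\s_A$ is not compact. For small $\varepsilon>0$, the set $\{(z_0+\varepsilon\zeta,\sigma_I(\zeta K))\mid|\zeta|<1\}$ is closed and analytic, and its sections have at most one point. Its shadow is neither discrete nor dense. By Theorem~\ref{thm:smooth}, it is not a zero set.

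\emph{Case 2: for some $I\in\s_A$ there is a nonzero $K\in T_I\cap\rad$.} Now $\sigma_I(\zeta K)$ is defined for all $\zeta$ and is congruent to $I$ modulo $\rad$. It tends to infinity with $\zeta$, since a finite limit point would lie in $U_I$, where $\sigma_I^{-1}$ is continuous. So $\s_A$ is not compact, and
\[
\big\{\big(z,\sigma_I((z-z_0)^{-1}K)\big)\mid z\in D^+,\ z\ne z_0\big\}\cup\{(z_0,I)\}
\]
is a closed analytic set whose sections are points. Suppose that it equals $V(f)$. By~\eqref{eq:chart}, $\ui KF^+(z)=(z-z_0)F^-(z)$ and $F^-(z_0)=0$. Hence $\ui KF^+(z_0)=0=F^-(z_0)$, so $\sigma_I(K)\ne I$ gives a second zero over $z_0$, a contradiction.

\emph{Case 3: neither of the above.} By Taft's theorem~\cite{T}, $A=A_0\oplus\rad$ for a semisimple subalgebra $A_0$ preserved by the involution. If $J\in\s_A$, its component $I$ in $A_0$ lies in $\s_A$. Moreover $J\in U_I$ and $\sigma_I^{-1}(J)\in T_I\cap\rad=\{0\}$, so $J=I$. By Lemma~\ref{lem:positive} applied to $A_0$, the set $\s_A$ is contained in the $^*$-subalgebra $B=\{x\in A_0\mid x^*=x^c\}$, whose involution is positive. Thus $\s_A=\s_B$ is compact, and the two algebras define the same charts on it.

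Since $B$ is semisimple, for each $a\in A$ the left ideal $\{x\in B\mid xa=0\}$ equals $\{x\in B\mid xp=0\}$ for some idempotent $p\in B$. So linear sections over $A$ are linear sections over $B$. Property {\it 2} follows from Lemma~\ref{lem:analytic} applied to $B$.
\end{proof}

Theorems~\ref{thm:discrete} and~\ref{thm:product} give, in particular, the following characterization.

\begin{corollary}
Let $A=\rr_m$ with $m\ge1$. A proper subset $V$ of $\OO$ is the zero set of a slice regular function if, and only if, it has linear sections and:
\begin{itemize}
\item its shadow is discrete, when $\OO$ is a slice domain;
\item it is a closed complex analytic set, when $\OO$ is a product domain.
\end{itemize}
\end{corollary}

\section*{Concluding remarks}

On a discrete family of spheres, linearity of the sections is the only constraint on the zeros of a slice regular function. Theorems~\ref{thm:discrete} and~\ref{thm:product} tell exactly when the two natural extensions of the Weierstrass theorem describe all zero sets. For the remaining algebras we have not characterized the zero sets with nondiscrete shadow, and Corollary~\ref{cor:nonlocal} shows that no characterization valid for all algebras can be local over $D$. In Theorems~\ref{thm:shadows} and~\ref{thm:assoc} the algebra depends on the set to be realized. We leave open which constructible sets occur over a fixed algebra such as $\s\oo$.

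\end{document}
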